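\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,label=\textup{(\alph*)}}
\allowdisplaybreaks[1]
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
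\DeclareMathOperator{\dist}{dist}

\title{Hereditarily indecomposable quotients\\ of uniformly convex Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a uniformly convex Banach lattice with a hereditarily
indecomposable quotient. In particular, the quotient contains no
unconditional basic sequence. The Figiel--Johnson--Tzafriri theorem on
subspaces of lattices therefore has no counterpart for quotients, and the
quotient theorems of Odell and of Johnson and Zheng do not extend from
unconditional bases to lattices. The quotient is the dual of the span of a
martingale difference sequence. It has type $2$, cotype as close to $2$ as
desired, the Gordon--Lewis property, and Pisier's property $(\alpha)$.
We also determine when such examples exist. For $1<p_0\leq p_1<\infty$, all
quotients of $p_0$-convex, $p_1$-concave lattices contain unconditional basic
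sequences if and only if $p_0=p_1$ or $p_1\leq2$. For subspaces of quotients
the condition is $p_0=p_1$.
\end{abstract}

\section{Introduction}

Banach spaces, their closed subspaces, and their quotients are taken to be
real and infinite-dimensional unless the context indicates otherwise.
A space is \emph{hereditarily indecomposable} (HI) if none of its subspaces
is the topological direct sum of two subspaces. Such a space contains no
unconditional basic sequence. The first example is due to Gowers and Maurey
\cite{GM}. Banach lattices lie at the other extreme, since every disjoint
sequence in a lattice is unconditional.

It is natural to ask how much of this structure an operator carries to its
range. Flores, L\'opez-Abad and Tradacete \cite{FLT} showed that comparing
lattice and disjoint strict singularity amounts to finding unconditional
positive blocks in the target. They settled the comparison for targets in
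which weakly null sequences have unconditional subsequences, and Ma
\cite{Ma} has recently proposed a solution for all real targets. Those papers
concern operators that are bounded below on the span of a disjoint sequence.
We consider operators that are onto. Since every separable space is a
quotient of $\ell_1$, the basic question is the following.
\begin{quote}
Must a quotient of a reflexive Banach lattice contain an unconditional
basic sequence?
\end{quote}

Two classical results point towards a positive answer. Figiel, Johnson and
Tzafriri proved that every \emph{subspace} of an order continuous lattice
contains an unconditional basic sequence (\cite{FJT}; see
\cite[Theorem 1.c.9]{LT}). Odell \cite{O} proved the same for every quotient
of a reflexive space with an unconditional \emph{basis}. Johnson and Zheng
\cite{JZ} showed that such a quotient even embeds into a space with an
unconditional basis. Nevertheless the answer is negative, even for uniformly
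convex lattices.

\begin{theorem}[Main theorem]\label{thm:main}
Let $2<p_0<p_1<\infty$. There is a separable Banach lattice $E$ that is
$p_0$-convex and $p_1$-concave with constants one, hence uniformly convex and
uniformly smooth, and has a hereditarily indecomposable quotient $X$ with a
monotone basis.
\end{theorem}

The restriction on the exponents cannot be dropped. The next theorem gives
the answer for every pair of exponents.

\begin{theorem}[Exact range]\label{thm:range}
Let $1<p_0\leq p_1<\infty$, and consider the class of $p_0$-convex,
$p_1$-concave Banach lattices.
\begin{enumerate}
\item If $p_0=p_1$ or $p_1\leq2$, every quotient of a lattice in the class
contains an unconditional basic sequence. Otherwise some lattice in the
class has an HI quotient.
\item If $p_0=p_1$, every subspace of a quotient of a lattice in the class
contains an unconditional basic sequence. Otherwise some such subspace is
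HI and has an HI dual.
\end{enumerate}
\end{theorem}

The closest earlier examples that we know are Ferenczi's uniformly convex HI
space \cite{F} and the reflexive HI space of Argyros and Tolias \cite{AT},
whose dual is saturated with unconditional sequences. The space $X$ has both
features, and its dual is actually a subspace of a lattice of cotype $2$.
As a result $X$ has the Gordon--Lewis property and property $(\alpha)$. These
two local forms of unconditionality, even together with uniform convexity,
thus do not produce an infinite unconditional sequence. Conditional
martingales in function lattices appear in Bourgain's superreflexive lattice
without UMD \cite{B}, and in the weakly null sequences of Johnson, Maurey and
Schechtman \cite{JMS}. By \cite{FJT}, however, no example contained in a
reflexive lattice can be HI.

The proof rests on the identity $(1+r)(1-r)=0$ for a Rademacher function $r$.
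The norm of $F=E^*$ is a supremum of weighted $L_p$ norms. Some of the weights
are coded sums whose $i$th summand carries a factor $(1+r_{s_i})/2$. Their
presence makes suitable sums $\sum(1+r_{s_i})f_i$ small in $E$. They almost
miss the sums $\sum(1-r_{s_i})g_i$, which are therefore small in $F$. We take
$X=Y^*$ for a subspace $Y\subset F$ which, up to a controlled term, contains
$r_{s_i}g_i$. In $X$ the factor $1+r_{s_i}$ can then be removed from $f_i$
whenever $\ip{f_i}{g_i}=0$. This condition depends on signs, and it is the
source of conditionality. A second ingredient, a family of Schreier-type
weights, provides localized lifts inside an arbitrary block subspace of $X$.

Several of our tools are standard. Coding goes back to Maurey and Rosenthal
\cite{MR}. Rapidly increasing averages come from \cite{S,GM}, and
Lemma~\ref{lem:basic} is a form of the basic inequality presented in
\cite{ATod}. Interpolation was used to make such norms uniformly convex in
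\cite{CKKM,F}, and our norm is an explicit version of a Calder\'on product.
Inserting coded coordinates between the blocks of a special sequence is an
idea from \cite{AM,AT,AAT}. What is added here is a way to produce the
required cancellation with a lattice norm.

Section~\ref{sec:lattice} defines the lattices, and Section~\ref{sec:cancel}
proves the cancellation estimate. Section~\ref{sec:quotient} introduces the
quotient and constructs the lifts. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and its consequences are drawn in
Section~\ref{sec:cons}. Section~\ref{sec:range} proves
Theorem~\ref{thm:range}, and Section~\ref{sec:scope} discusses what remains
open.

\section{Preliminaries and the construction of the lattice}\label{sec:lattice}

We follow \cite[Sections 1.d and 1.f]{LT} for convexity and concavity. These
properties are dual to each other. Convexity passes to smaller exponents and
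concavity to larger ones, with no increase of the constant. A lattice that is
$p_0$-convex and $p_1$-concave with constants one, $1<p_0\leq p_1<\infty$, is
uniformly convex and uniformly smooth \cite[Theorem 1.f.1]{LT}.

A \emph{block subspace} of a space with a basis is the algebraic span of an
infinite block sequence. By the usual perturbation argument, such a space is
HI provided that, for all block subspaces $W_0,W_1$ and all $\varepsilon>0$,
there are $x_0\in W_0$ and $x_1\in W_1$ with
\begin{equation}\label{eq:HI}
 \norm{x_0-x_1}<\varepsilon\norm{x_0+x_1}.
\end{equation}

Fix $1<p<t<2$, and put
\[
 q=\frac p{p-1},\qquad \kappa=\frac1p-\frac1t,\qquad
 \beta=p\kappa=1-\frac pt .
\]
Both $\kappa$ and $\beta$ lie in $(0,1/2)$. Define even integers by
\[
 m_1=16,\qquad n_j=m_j^{2m_j},\qquad m_{j+1}=n_j^2 .
\]

Let $\Omega=\{-1,1\}^\N$ carry the uniform product measure. Write $r_s$ for
the coordinate functions, and set $\chi_s=(1+r_s)/2$. We work on
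$\N\times\Omega$, with counting measure on $\N=\{1,2,\ldots\}$, and write
$\ip fg=\int fg$. The set $\{k\}\times\Omega$ is the $k$th \emph{layer}, and
$e_k$ is its indicator. For $I\subset\N$ put $If=1_{I\times\Omega}f$. We say
that $f$ \emph{lives on} $I$ if $If=f$. Intervals are always intervals of
integers. Let
\[
 P_nf=[1,n]\,\mathbb E(f\mid r_1,\ldots,r_n),\qquad P_0=0,
\]
where the expectation is taken in each layer. The projection $P_n$ is
symmetric for the pairing and commutes with every map $f\mapsto If$. Its range
$\cC_n$ is finite-dimensional. Put $\cC=\bigcup_n\cC_n$.

Fix $\alpha:\N\to\N$ such that $\alpha(s)\leq s$ and every value is taken at
infinitely many odd integers. Let $\cS$ consist of the empty set and the
finite sets $S\subset\N$ with
\[
 |S|\leq\min S,\qquad \alpha(s)\leq\min S\quad(s\in S).
\]
It contains all singletons. Fix also an injection $\sigma$ that assigns an
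even integer $\sigma(j,s_1,\ldots,s_i)>j$ to each tuple with $j$ odd,
$i\geq0$, and $s_1<\cdots<s_i$.

We define sets $D_0,D_1,\ldots$ of nonnegative measurable functions, called
\emph{weights}. They are the smallest sets containing $0$ and satisfying the
following rules, in which $D=\bigcup_{j\geq0}D_j$.
\begin{enumerate}[label=\textup{(D\arabic*)},start=0]
\item If $w\geq0$ lives on a member of $\cS$ and has integral at most one on
each layer, then $w\in D_0$.
\item If $j\geq2$ is even, $d\leq n_j$, and $w_1,\ldots,w_d\in D$ live on
successive finite intervals, then $m_j^{-1}(w_1+\cdots+w_d)\in D_j$.
\item Let $j$ be odd, $d\leq n_j$, and $0=s_0<s_1<\cdots<s_d$. Put
$k_i=\sigma(j,s_1,\ldots,s_{i-1})$. If $w_i\in D_{k_i}$ lives on
$(s_{i-1},s_i)$ for each $i\leq d$, then
\[
 m_j^{-1}\bigl(\chi_{s_1}w_1+\cdots+\chi_{s_{d-1}}w_{d-1}+w_d\bigr)\in D_j .
\]
\end{enumerate}
The summands inside the parentheses in (D1) and (D2) are the
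\emph{components} of the weight. Put $K=\conv D$.

\begin{lemma}[Stability of the weights]\label{lem:stable}
If $w\in D_j$, then $P_nw\in D_j$ for all $n$, and $\theta w\in D_j$ for all
measurable $0\leq\theta\leq1$. The same holds for $K$. Every $w\in K$ has
integral at most one on each layer.
\end{lemma}
\begin{proof}
Generate the sets in stages, starting with (D0) and the zero weights. We check
by induction that each stage has these properties. Multiplication by $\theta$
is carried out in each component. The integral bound holds because the
components occupy different layers. Invariance under $P_n$ is immediate for
(D0) and (D1).

For (D2), let $i$ be the least index with $s_i>n$, or $i=d$ if there is none.
The projection $P_n$ annihilates the components after the $i$th. It commutes
with multiplication by $\chi_{s_a}$ for $a<i$, and it maps the $i$th component
into the preceding stage of $D_{k_i}$. Thus $P_nw$ has the form (D2) with
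length $i$. The assertions for $K$ follow by linearity.
\end{proof}

In particular, all components belong to $D$, and the $i$th component in (D2)
belongs to $D_{k_i}$. Let $F$ be the space of measurable functions $g$ with
\begin{equation}\label{eq:norm}
 \norm g=\sup_{w\in K}\Bigl(\int|g|^pw^\beta\Bigr)^{1/p}<\infty .
\end{equation}

\begin{proposition}[The lattice]\label{prop:F}
The space $F$ is a Banach function space, $p$-convex and $t$-concave with
constants one. Each $P_n$ is a contraction on $F$. Moreover,
\begin{equation}\label{eq:Lt}
 \norm g_{L_t}\leq\norm g,\qquad
 \norm{Ig}\leq|I|^\kappa\norm{Ig}_{L_t}\quad(I\subset\N\text{ finite}).
\end{equation}
\end{proposition}
\begin{proof}
A supremum of weighted $L_p$ seminorms is $p$-convex and has the Fatou
property. If $w=\sum\lambda_iw_i$ is a convex combination of members of $K$,
H\"older's inequality gives
\[
 \sum_i\lambda_i^\beta|g_i|^pw_i^\beta
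 \leq\Bigl(\sum_i|g_i|^t\Bigr)^{p/t}w^\beta .
\]
Integrate, take the supremum over the $w_i$, and choose $\lambda_i$
proportional to $\norm{g_i}^t$. This proves $t$-concavity.

The second inequality in \eqref{eq:Lt} follows from H\"older's inequality and
$\int Iw\leq|I|$. On a single layer it is an equality, as is seen by taking
$w\in D_0$ proportional to $|g|^t$. Now $t$-concavity gives the first
inequality. Hence \eqref{eq:norm} is a norm, and the Fatou property makes it
complete. Finally, two applications of Jensen's inequality give
\[
 \int|P_ng|^pw^\beta=\int|P_ng|^pP_n(w^\beta)
 \leq\int P_n(|g|^p)(P_nw)^\beta=\int|g|^p(P_nw)^\beta\leq\norm g^p .
 \qedhere
\]
\end{proof}

Thus $F$ is reflexive, order continuous, and separable. Its dual $E=F^*$ is a
function space under the pairing $\ip\cdot\cdot$. It is $t/(t-1)$-convex and
$q$-concave with constants one, and each $P_n$ is a contraction on it.

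\begin{lemma}[Martingale differences]\label{lem:mart}
If $d_s\in\cC_s$ and $P_{s-1}d_s=0$, then, for finite sums,
\[
 \Norm{\sum d_s}\leq2\Bigl(\sum\norm{d_s}^p\Bigr)^{1/p},\qquad
 \Norm{\sum d_s}_{L_t}\leq2\Bigl(\sum\norm{d_s}_{L_t}^t\Bigr)^{1/t}.
\]
\end{lemma}
\begin{proof}
Since $p<2$, the $2$-concavity and $p$-convexity of $F$ give
\[
 \Bigl(\frac{\norm{x+d}^p+\norm{x-d}^p}2\Bigr)^{1/p}
 \leq\bigl\lVert(|x|^2+|d|^2)^{1/2}\bigr\rVert
 \leq(\norm x^p+\norm d^p)^{1/p}.
\]
Take $x=d_1+\cdots+d_{s-1}$ and $d=d_s$. Then $x=P_{s-1}(x-d)$, so
$\norm x\leq\norm{x-d}$ and $\norm{x+d}^p\leq\norm x^p+2\norm d^p$. Induction
finishes the proof. The same argument applies to $L_t$ with exponent $t$.
\end{proof}

\begin{lemma}[Lower estimates]\label{lem:lower}
Let $g\in F$.
\begin{enumerate}
\item If $k$ is even, $d\leq n_k$, and $J_1<\cdots<J_d$ are finite intervals,
then $\sum_l\norm{J_lg}^p\leq m_k^\beta\norm g^p$. Consequently, if $f_l\in E$
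lives on $J_l$, then
\begin{equation}\label{eq:upperE}
 \Norm{\sum_lf_l}_E\leq m_k^\kappa\Bigl(\sum_l\norm{f_l}_E^q\Bigr)^{1/q}.
\end{equation}
\item Let $j,d,s_i,k_i$ be as in \textup{(D2)}, and let
$J_{i,1}<\cdots<J_{i,n_{k_i}}$ be intervals in $(s_{i-1},s_i)$. Then
\begin{equation}\label{eq:lowerodd}
 \sum_im_{k_i}^{-\beta}\sum_l\norm{\chi_{s_i}J_{i,l}g}^p
 \leq m_j^\beta\norm g^p .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), choose $w_l\in K$ living on $J_l$ and nearly attaining $\norm{J_lg}$.
Expanding the convex combinations shows that $m_k^{-1}\sum w_l\in\conv D_k$.
Insert this weight in \eqref{eq:norm}. H\"older's inequality then gives
\eqref{eq:upperE}. In (b), use in the same way the weight
$m_j^{-1}\sum_i\chi_{s_i}m_{k_i}^{-1}\sum_lw_{i,l}\in\conv D_j$. The factor
$\chi_{s_d}$ in its last component is permitted by Lemma~\ref{lem:stable}.
\end{proof}

\section{Cancellation against the coded weights}\label{sec:cancel}

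On the cone generated by $K$, let $\nu(w)=\inf\{\lambda>0:w\in\lambda K\}$.
This functional is sublinear and monotone. If $g$ vanishes outside a
measurable set $A$, then
\begin{equation}\label{eq:gauge}
 \int|g|^pw^\beta\leq\nu(1_Aw)^\beta\norm g^p\qquad(w\in K).
\end{equation}
Let $w\in D_j$ with $j\geq1$, and consider the successive intervals carrying
its components. We say that $w$ \emph{cuts} an interval $I$ if $I$ meets at
least two of them. In any family of disjoint intervals, $w$ cuts at most $n_j$
members. If $I$ is not cut, then $\nu(Iw)\leq1/m_j$. Applying this to
singletons gives $\nu(Iw)\leq|I|/m_j$ for every finite $I$.

\begin{lemma}[Averaging]\label{lem:basic}
Fix $k\geq1$ and $\eta\geq0$. Let $J_1<\cdots<J_{n_k}$ be intervals, and let
$\varphi_l$ be nonnegative sublinear functionals on the cone generated by $K$,
with $\varphi_l(w)=\varphi_l(J_lw)$ and $\varphi_l\leq1$ on $D$. Suppose that
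\begin{equation}\label{eq:basichyp}
 \sum_{l\in\Lambda}\varphi_l(w)\leq\eta|\Lambda|+3
 \qquad\Bigl(\Lambda\subset[1,n_k],\ \ w\in D_0\cup\bigcup_{j\geq k}D_j\Bigr).
\end{equation}
Then $n_k^{-1}\sum_l\varphi_l$ is at most $\eta+m_k^{-3}$ on $K$, and at most
$\eta/m_j+m_k^{-3}$ on $D_j$ for $1\leq j<k$.
\end{lemma}
\begin{proof}
Write $m=m_k$. We show by induction on $h\geq0$ that
\begin{equation}\label{eq:induction}
 \sum_{l\in\Lambda}\varphi_l(w)\leq(\eta+2^{-h})|\Lambda|+3m^h
\end{equation}
for all $\Lambda$ and all $w\in D$. The case $h=0$ is clear. By
\eqref{eq:basichyp}, the inductive step concerns only $w\in D_j$ with
$1\leq j<k$. The cut intervals contribute at most $n_j\leq m$. On every other
$J_l$, the weight $w$ agrees with $m_j^{-1}$ times one of its components. Group
these indices by component and apply \eqref{eq:induction} to each group:
\begin{align*}
 \sum_{l\in\Lambda}\varphi_l(w)
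 &\leq n_j+m_j^{-1}\bigl((\eta+2^{-h})|\Lambda|+3n_jm^h\bigr)\\
 &\leq(\eta/m_j+2^{-h-1})|\Lambda|+3m^{h+1}.
\end{align*}
This completes the induction. Now take $h=m$ in \eqref{eq:induction} and
$h=m-1$ in the last display, and use $2^{-m}+3m^m/n_k\leq m^{-3}$. The bound on
$D$ extends to $K$ by sublinearity.
\end{proof}

A \emph{rapid system of index $k$} consists of finite intervals
$J_1<\cdots<J_{n_k}$, with each $J_l$ partitioned into intervals
$I_{l,1},\ldots,I_{l,L_l}$, such that
\begin{equation}\label{eq:rapid}
 L_l\geq n_k\max\bigl(\{m_k,b_{l-1}\}\cup\{n_j:m_j<n_kb_{l-1}\}\bigr).
\end{equation}
Here $b_0=0$ and $b_l=\max J_l$. The right-hand side depends only on $k$ and
the preceding interval. A \emph{$k$-vector} is a function $g$ that lives on
the union of such a system and satisfies
\[
 \norm{I_{l,a}g}\leq m_k^\kappa(n_kL_l)^{-1/p}\qquad\text{for all }l,a .
\]

\begin{lemma}[Action on a $k$-vector]\label{lem:kvector}
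For a rapid system of index $k$, put
\[
 \psi(w)=\frac{m_k}{3n_k}\sum_{l=1}^{n_k}\frac1{L_l}
 \sum_{a=1}^{L_l}\nu(I_{l,a}w).
\]
Then $\psi\leq1$ on $K$, $\psi\leq1/m_k$ on $D_0$, and
$\psi\leq1/m_{\min(j,k)}$ on $D_j$ for $j\notin\{0,k\}$. Every $k$-vector $g$
on the system satisfies
\begin{equation}\label{eq:psi}
 \int|g|^pw^\beta\leq(3\psi(w))^\beta\qquad(w\in K).
\end{equation}
In particular, $\norm g\leq3^\kappa\leq2$.
\end{lemma}
\begin{proof}
Put $\varphi_l(w)=L_l^{-1}\sum_a\nu(I_{l,a}w)$, so that $\varphi_l\leq1$ on
$D$. For $w\in D_j$ with $j\geq1$, the remarks on cut intervals give
\begin{equation}\label{eq:two}
 \varphi_l(w)\leq\frac1{m_j}+\frac{n_j}{L_l},\qquad
 \varphi_l(w)\leq\frac{b_l}{m_j}.
\end{equation}
If $j=k$, the first bound gives $\varphi_l(w)\leq2/m_k$.

Suppose $j>k$. As long as $m_j\geq n_kb_l$, the second bound gives
$\varphi_l(w)\leq1/n_k$. The first $l$ for which this condition fails
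contributes at most one. Each later $l$ has $L_l\geq n_kn_j$, so
$\varphi_l(w)\leq2/n_k$. Hence $\sum_l\varphi_l(w)\leq3$.

Suppose $w\in D_0$ lives on $S\in\cS$, and let $J_{l_0}$ be the first interval
meeting $S$, if there is one. Then $|S|\leq\min S\leq b_{l_0}$. For $l>l_0$ we
get $\varphi_l(w)\leq|S|/L_l\leq1/n_k$, so $\sum_l\varphi_l(w)\leq2$.

Thus $\psi\leq m_k/n_k\leq1/m_k$ on $D_0$ and on $D_j$ for $j>k$.
Lemma~\ref{lem:basic}, with $\eta=2/m_k$, gives the remaining bounds on $\psi$.
Finally, \eqref{eq:psi} follows by applying \eqref{eq:gauge} on each $I_{l,a}$
and using the concavity of $x\mapsto x^\beta$.
\end{proof}

\begin{proposition}[Cancellation]\label{prop:cancel}
Let $j$ be odd, $n=n_j$, and $m=m_j$. Let $0=s_0<s_1<\cdots<s_n$ satisfy
$\alpha(s_i)>s_{i-1}$, and put $k_i=\sigma(j,s_1,\ldots,s_{i-1})$. If $g_i$ is
a $k_i$-vector whose system lies in $(s_{i-1},s_i)$, then
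\[
 \Norm{\sum_{i=1}^n\bigl((1-r_{s_i})g_i-e_{s_i}\bigr)}
 \leq5m^{-3\kappa}n^{1/p}.
\]
\end{proposition}
\begin{proof}
Let $\psi_i$ be the functional associated with $g_i$ in
Lemma~\ref{lem:kvector}, and put
\[
 \varphi_i(w)=\psi_i\bigl((1-\chi_{s_i})w\bigr).
\]
The indices $k_i$ are distinct and exceed $j$. By Lemmas~\ref{lem:stable}
and~\ref{lem:kvector}, we have $\varphi_i\leq1$ on $D$, and
\begin{equation}\label{eq:mismatch}
 \varphi_i\leq1/m_{j+1}=n^{-2}
 \quad\text{on $D_0$ and on every $D_k$ with $k>j$, $k\neq k_i$.}
\end{equation}
So $\sum_i\varphi_i\leq2$ on $D_0$ and on every $D_k$ with $k>j$.

Now let $w\in D_j$ be built from $s'_1<\cdots<s'_d$, with components
$w'_a\in D_{k'_a}$. Then $\sum_i\varphi_i(w)\leq\sum_{i,a}\varphi_i(w'_a)$. By
\eqref{eq:mismatch}, the pairs with $k'_a\neq k_i$ contribute at most one in
total. If $k'_a=k_i$, injectivity of $\sigma$ gives $a=i$ and $s'_b=s_b$ for
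all $b<i$. Consider an index $i$ with $k'_i=k_i$ that is not the largest such
index. Then $i<d$ and $s'_i=s_i$. Hence $w'_i$ contains the factor
$\chi_{s_i}$, and $\varphi_i(w'_i)=0$. At most one matching pair therefore
contributes, and again $\sum_i\varphi_i(w)\leq2$.

Lemma~\ref{lem:basic}, with index $j$ and $\eta=0$, gives
$n^{-1}\sum_i\varphi_i\leq m^{-3}$ on $K$. By \eqref{eq:psi} and concavity,
\[
 \int\Bigl|\sum_i(1-\chi_{s_i})g_i\Bigr|^pw^\beta
 \leq\sum_i(3\varphi_i(w))^\beta\leq n(3m^{-3})^\beta\qquad(w\in K).
\]
Since $1-r_s=2(1-\chi_s)$, it follows that
$\norm{\sum_i(1-r_{s_i})g_i}\leq4m^{-3\kappa}n^{1/p}$.

For the remaining sum use $\varphi'_i(w)=\nu(\{s_i\}w)$. If $i<i'$, then
$\alpha(s_{i'})>s_i$, so a member of $\cS$ contains at most one of the $s_i$.
Thus $\sum_i\varphi'_i\leq1$ on $D_0$. On $D_k$ with $k>j$ we have
$\varphi'_i\leq1/m_{j+1}$. The same bound holds on $D_j$, since all components
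there have index greater than $j$. Lemma~\ref{lem:basic} gives
$n^{-1}\sum_i\varphi'_i\leq m^{-3}$ on $K$. By \eqref{eq:gauge} and concavity,
$\norm{\sum_ie_{s_i}}\leq m^{-3\kappa}n^{1/p}$.
\end{proof}

\section{Localized lifts from a quotient}\label{sec:quotient}

Choose $h_s\in\cC_{s-1}$, living on $[\alpha(s),\infty)$ and with
$\norm{h_s}\leq2$, so that the following holds.
\begin{enumerate}[label=\textup{(H)}]
\item If $g\in\cC$ lives on $[a,\infty)$, $\norm g\leq2$, and $\delta>0$, then
there are infinitely many odd $s$ with $\alpha(s)=a$ and
$\norm{h_s-g}\leq\delta$.
\end{enumerate}
To do this, take for each $a$ a dense sequence of such functions $g$, with
every term repeated infinitely often. Assign its terms to a sufficiently fast
increasing sequence of odd integers in $\alpha^{-1}(a)$. Set all other $h_s$
equal to zero. Define
\[
 y_s=e_s+r_sh_s,\qquad Y=\overline{\spn}\{y_s:s\in\N\}\subset F,\qquad X=Y^*.
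\]
Restriction to $Y$ is a quotient map $Q:E\to X$, and $X^*=Y$.

We have $y_s\in\cC_s$, $P_{s-1}y_s=0$, and $\norm{y_s}\leq3$. Hence $(y_s)$ is
a monotone basis of $Y$, with basis projections $P_n$. Since $r_sh_s$ has mean
zero on each layer, the biorthogonal functionals are $v_s=Qe_s$. They form a
monotone basis of $X$, and $\norm{v_s}\leq1$ by \eqref{eq:Lt}. Martingale
differences of different orders annihilate each other, so
\begin{equation}\label{eq:marker}
 Q\bigl((1+r_s)f\bigr)=Qf+\ip f{h_s}\,v_s\qquad(f\in\cC_{s-1}).
\end{equation}

A late block of $(y_s)$ may have much of its norm on early layers. The next
lemma shows that a bounded number of its coefficients are responsible for
this. It is the reason for including $\cS$ in the construction.

\begin{lemma}[Removal of large coefficients]\label{lem:removal}
For every $N\geq0$ and $0<\varepsilon\leq1$ there is an integer
$M=M(N,\varepsilon)>N$ with the following property. Let
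$y=\sum_{s>M}a_sy_s$ be a finite sum, and put $\rho=\norm{(N,\infty)y}$. Then
there is $S\subset(M,\infty)$ with $|S|\leq M$ such that
$y''=\sum_{s\in S}a_sy_s$ and $y'=y-y''$ satisfy
\[
 \norm{y''}\leq6\rho,\qquad\norm{[1,N]y'}\leq\varepsilon\rho .
\]
In particular, $\norm y\leq8\rho$.
\end{lemma}
\begin{proof}
Let $M>N$, and put $B=\{s>M:\alpha(s)\leq N,\ a_s\neq0\}$. If $S\subset B$
belongs to $\cS$, then $1_{S\times\Omega}\in D_0$. Since $a_s$ is the mean of
$y$ on the $s$th layer,
\begin{equation}\label{eq:schreier}
 \sum_{s\in S}|a_s|^p\leq\int_{S\times\Omega}|y|^p\leq\rho^p .
\end{equation}
Among any $L$ elements of $B$, the rightmost $\lceil L/2\rceil$ form a member
of $\cS$. Therefore the $L$th largest of the numbers $|a_s|$, $s\in B$, is at
most $(2/L)^{1/p}\rho$.

Let $S\subset B$ index the $M$ largest of these numbers, or let $S=B$ if
$|B|\leq M$. Then $S\in\cS$, so \eqref{eq:schreier} and Lemma~\ref{lem:mart}
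give $\norm{y''}\leq6\rho$. If $s>M$ and $\alpha(s)>N$, then $[1,N]y_s=0$.
Hence $[1,N]y'=\sum_{s\in B\setminus S}a_sr_s[1,N]h_s$. By \eqref{eq:Lt} and the
$L_t$ estimate in Lemma~\ref{lem:mart},
\[
 \norm{[1,N]y'}\leq4N^\kappa\Bigl(\sum_{s\in B\setminus S}|a_s|^t\Bigr)^{1/t}
 \leq4N^\kappa\Bigl(\sum_{L>M}(2/L)^{t/p}\Bigr)^{1/t}\rho .
\]
As $t>p$, this is at most $\varepsilon\rho$ for large $M$. Finally,
$\norm y\leq\rho+\norm{y''}+\norm{[1,N]y'}\leq8\rho$.
\end{proof}

For $z\in X$ write $\norm z_\infty=\sup_s|z(y_s)|$. Given a normalized block
sequence $(z_l)$ of $(v_s)$, put $c_0=0$, $c_l=\max\supp z_l$, and
$M_l=M(c_{l-1},1/l)$. We call the sequence \emph{flat} if
\[
 \min\supp z_l>M_l,\qquad\norm{z_l}_\infty\leq\frac1{4lM_l}\qquad(l\geq1).
\]
In that case $(M_l)$ is increasing.

Every block subspace of $X$ contains a flat sequence. Indeed, each of its
tails contains unit vectors with arbitrarily small $\norm\cdot_\infty$.
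Otherwise the two norms would be equivalent on that tail, and the reflexive
space $X$ would contain $c_0$.

For a flat sequence, let $Z$ be its closed span, and let $(z_l^*)$ be the dual
basis of $Z^*$. Both bases are monotone. Each $y\in Y=X^*$ has a restriction
$y|_Z\in Z^*$.

\begin{lemma}[Localized lifts]\label{lem:lifts}
Let $(z_l)$ be flat, and let $k\leq l$.
\begin{enumerate}
\item Every $u\in\spn\{z_k,\ldots,z_l\}$ equals $Qf$ for some $f\in\cC$ that
lives on $(c_{k-1},c_l]$ and satisfies $\norm f_E\leq16\norm u$.
\item Every unit vector $\xi\in\spn\{z_k^*,\ldots,z_l^*\}$ equals $\gamma|_Z$
for some $\gamma\in Y\cap\cC_{c_l}$ with $\norm\gamma\leq15$ and
$\norm{[1,c_{k-1}]\gamma}\leq3/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=c_{k-1}$, $M=M_k$, and $P=P_{c_l}$.

(a) For $y\in\spn\{y_s:s\in\N\}$, Lemma~\ref{lem:removal} gives
\[
 |u(y)|=|u(y-P_My)|\leq8\norm u\,\norm{(N,\infty)(y-P_My)}
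 \leq16\norm u\,\norm{(N,\infty)y}.
\]
By Hahn--Banach there is $f_0\in E$ with $\norm{f_0}_E\leq16\norm u$ and
$\ip{f_0}{(N,\infty)y}=u(y)$ for all such $y$. Take $f=P(N,\infty)f_0$. Then
$\ip fy=u(Py)=u(y)$.

(b) Extend $\xi$ to a unit vector $\tilde\xi\in Y$, and put
$y=(P-P_M)\tilde\xi$. Then $y|_Z=\xi$ and $\norm y\leq2$. Split $y=y'+y''$ as in
Lemma~\ref{lem:removal}, so that $\norm{y'}\leq14$ and
$\norm{[1,N]y'}\leq2/k$. The vector $y''$ has at most $M$ nonzero
coefficients. They have modulus at most $2$, and their indices lie in
$(M,c_l]$. Since $\norm{z_i^*}\leq2$ and the $z_i$ have disjoint supports,
\[
 \norm{y''|_Z}\leq2\sum_{i=k}^l|z_i(y'')|
 \leq4M\max_{k\leq i\leq l}\norm{z_i}_\infty\leq\frac1k .
\]
Extend $y''|_Z$ to $\zeta\in Y$ with $\norm\zeta\leq1/k$. Then $P\zeta$ has the
same restriction to $Z$, and $\gamma=y'+P\zeta$ is as required.
\end{proof}

\section{Alternating averages and the main theorem}\label{sec:main}

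Put $C=2^{11}$. A pair $(f,g)\in\cC\times\cC$ is an \emph{$L$-average} on a
finite interval $J$ if both functions live on $J$, and there is a partition of
$J$ into intervals $I_1,\ldots,I_L$ such that
\[
 \norm f_E\leq C,\qquad\ip fg=1,\qquad\norm{I_ag}\leq L^{-1/p}\quad(1\leq a\leq L).
\]
Let $W\subset X$ and $V\subset Y$ be linear subspaces, not necessarily closed.
We call $(W,V)$ \emph{rich} if, for all $N,L\in\N$ and $\varepsilon>0$, there
is an $L$-average $(f,g)$ on an interval in $(N,\infty)$ with $Qf\in W$ and
$\dist(g,V)<\varepsilon$.

\begin{lemma}[Existence of averages]\label{lem:rich}
Let $(z_l)$ be flat, and let $U$ be a block subspace of $Z^*$. Then the pair
\[
 W=\spn\{z_l:l\in\N\},\qquad V=\{\gamma\in Y:\gamma|_Z\in U\}
\]
is rich. In particular, $(W',Y)$ is rich for every block subspace $W'$ of $X$.
\end{lemma}
\begin{proof}
Let $j$ be even and $d\leq n_j$. By Lemma~\ref{lem:lifts}(a) and
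\eqref{eq:upperE}, successive blocks $u_1,\ldots,u_d$ of $(z_l)$ satisfy
$\norm{\sum u_i}\leq16m_j(\sum\norm{u_i}^q)^{1/q}$. Interval projections in $Z$
have norm at most two. By duality, successive blocks $\xi_1,\ldots,\xi_d$ of
$(z_l^*)$ therefore satisfy
\begin{equation}\label{eq:lowerZ}
 \Bigl(\sum\norm{\xi_i}^p\Bigr)^{1/p}\leq32m_j\Norm{\sum\xi_i}.
\end{equation}

Fix $L$ and a large $k$. We claim that $U$ contains successive normalized
blocks $\xi_1,\ldots,\xi_L$ of $(z_l^*)_{l\geq k}$ with
$\norm{\sum\xi_a}\geq L^{1/p}/2$. This is James's blocking argument \cite{J}.
Suppose the claim fails. Take a normalized block sequence in this tail of $U$,
add its terms in consecutive groups of $L$, normalize, and repeat. After $h$
rounds we have a unit vector that combines $L^h$ of the original blocks, with
all coefficients at least $(2L^{-1/p})^h$. Choose an even $j$ with $m_j\geq L$,
and take $h=m_j$. Then $L^h\leq n_j$, and \eqref{eq:lowerZ} gives
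$2^{m_j}\leq32m_j$, which is false.

Let $l=\max\supp\xi_L$. By the claim, there is $u\in\spn\{z_k,\ldots,z_l\}$
with $\norm u\leq4$ and $L^{-1/p}\sum_a\xi_a(u)=1$. Lemma~\ref{lem:lifts}(a)
gives a lift $f$ of $u$ that lives on $J=(c_{k-1},c_l]$ and has
$\norm f_E\leq64$.

Partition $[k,l]$ into $L$ intervals that carry $\xi_1,\ldots,\xi_L$. Their
endpoints, through $i\mapsto c_i$, determine a partition $I_1,\ldots,I_L$ of
$J$. Lemma~\ref{lem:lifts}(b) gives $\gamma_a\in V\cap\cC$ with
$\gamma_a|_Z=\xi_a$, $\norm{\gamma_a}\leq15$, and
$\norm{\gamma_a-I_a\gamma_a}\leq3/k$. Set
\[
 \gamma=\frac{L^{-1/p}}{15}\sum_a\gamma_a\in V,\qquad
 g=\frac{L^{-1/p}}{15}\sum_aI_a\gamma_a .
\]
Then $\ip f\gamma=1/15$ and $\norm{g-\gamma}\leq L/k$. For sufficiently large
$k$ we have $J\subset(N,\infty)$, $\norm{g-\gamma}<\varepsilon$, and
$|\ip fg|\geq1/30$. The pair $(f/\ip fg,\,g)$ is the desired average. The last
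assertion follows by choosing a flat sequence in $W'$.
\end{proof}

\begin{proposition}[The two signs]\label{prop:signs}
Let $(W_0,V_0)$ and $(W_1,V_1)$ be rich. Let $j$ be odd, $n=n_j$, and $m=m_j$.
There are $x_\tau\in W_\tau$ and $\gamma_\tau\in V_\tau$ for $\tau=0,1$, and
$y\in\spn\{y_s:s\text{ odd}\}$, such that
\begin{align}
 \norm{x_0-x_1}&\leq3Cm^\kappa n^{1/q},&
 |(x_0-x_1)(\gamma_0-\gamma_1)|&\geq n/2,\label{eq:minus}\\
 \norm{\gamma_0+\gamma_1-y}&\leq6m^{-3\kappa}n^{1/p},&
 |(x_0+x_1)(\gamma_0+\gamma_1-y)|&\geq n/2.\label{eq:plus}
\end{align}
\end{proposition}
\begin{proof}
\textit{Construction.} Put $\delta=1/(6Cn)$ and $s_0=0$. Suppose that
$s_1,\ldots,s_{i-1}$ have been chosen, where $i\leq n$, and let
$k=k_i=\sigma(j,s_1,\ldots,s_{i-1})$. Choose successively $L_l$-averages
$(f_{i,l},g_{i,l})$, $1\leq l\leq n_k$, on intervals
$J_{i,1}<\cdots<J_{i,n_k}$ beyond $s_{i-1}$, with each $L_l$ satisfying
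\eqref{eq:rapid}. Use $(W_0,V_0)$ for even $l$ and $(W_1,V_1)$ for odd $l$. For
$\tau=0,1$ put
\[
 f_i^\tau=m_k^{-\kappa}n_k^{-1/q}\sum_{l\equiv\tau\ (2)}f_{i,l},\qquad
 g_i^\tau=m_k^{\kappa}n_k^{-1/p}\sum_{l\equiv\tau\ (2)}g_{i,l}.
\]
Then $Qf_i^\tau\in W_\tau$. If the averages are chosen with small enough
errors, there are $\gamma_i^\tau\in V_\tau$ with
$\norm{\gamma_i^\tau-g_i^\tau}\leq\delta$. Disjointness of the intervals and
\eqref{eq:upperE} give
\begin{equation}\label{eq:pairings}
 \ip{f_i^\tau}{g_i^\tau}=\tfrac12,\qquad
 \ip{f_i^\tau}{g_i^{1-\tau}}=0,\qquad
 \norm{f_i^0\pm f_i^1}_E\leq C .
\end{equation}
The function $g_i=g_i^0+g_i^1$ is a $k_i$-vector, so $\norm{g_i}\leq2$. By (H)
there is an odd $s_i$ with
\[
 \alpha(s_i)=s_{i-1}+1,\qquad\norm{h_{s_i}-g_i}\leq\delta .
\]
Take it beyond all the $J_{i,l}$, and so large that all $f_{i,l}$ and $g_{i,l}$
belong to $\cC_{s_i-1}$. After $n$ steps, set
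\[
 x_\tau=\sum_{i=1}^nQf_i^\tau,\qquad
 \gamma_\tau=\sum_{i=1}^n\gamma_i^\tau,\qquad
 y=\sum_{i=1}^ny_{s_i}.
\]

\textit{The difference.} Put $d_i=f_i^0-f_i^1$ and $f=\sum_i(1+r_{s_i})d_i$.
For every $g\in F$, H\"older's inequality and \eqref{eq:lowerodd} give
\begin{align*}
 |\ip fg|
 &\leq2C\sum_im_{k_i}^{-\kappa}n_{k_i}^{-1/q}\sum_l\norm{\chi_{s_i}J_{i,l}g}\\
 &\leq2Cn^{1/q}\Bigl(\sum_im_{k_i}^{-\beta}
       \sum_l\norm{\chi_{s_i}J_{i,l}g}^p\Bigr)^{1/p}
 \leq2Cm^\kappa n^{1/q}\norm g .
\end{align*}
By \eqref{eq:marker},
\[
 Qf=x_0-x_1+\sum_i\ip{d_i}{h_{s_i}}\,v_{s_i}.
\]
Now \eqref{eq:pairings} gives $\ip{d_i}{g_i}=0$, so
$|\ip{d_i}{h_{s_i}}|\leq C\delta$. The last sum therefore has norm at most
$Cn\delta\leq1$. This proves the first inequality in \eqref{eq:minus}. Also,
$\ip{\sum_id_i}{\sum_i(g_i^0-g_i^1)}=n$. Replacing each $g_i^\tau$ by
$\gamma_i^\tau$ changes this pairing by at most $2Cn^2\delta\leq n/2$, which
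proves the second.

\textit{The sum.} Put $G=\sum_i((1-r_{s_i})g_i-e_{s_i})$. By the definition of
$y_{s_i}$,
\[
 \norm{\gamma_0+\gamma_1-y-G}\leq3n\delta\leq1\leq m^{-3\kappa}n^{1/p}.
\]
Proposition~\ref{prop:cancel} now gives the first inequality in
\eqref{eq:plus}. The functions $f_i^\tau$ and $g_i$ live on $(s_{i-1},s_i)$ and
do not depend on $r_{s_i}$. Hence
\[
 \Bigl\langle\sum_i(f_i^0+f_i^1),G\Bigr\rangle=\sum_i\ip{f_i^0+f_i^1}{g_i}=n .
\]
Replacing $G$ by $\gamma_0+\gamma_1-y$ changes this by at most
$3Cn^2\delta=n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be conjugate to $p_1$ and $t$ conjugate to $p_0$. Then $1<p<t<2$, and
$E$ has the stated convexity and concavity. Let $W_0,W_1$ be block subspaces of
$X$. By Lemma~\ref{lem:rich}, Proposition~\ref{prop:signs} applies to
$(W_0,Y)$ and $(W_1,Y)$. From \eqref{eq:plus} we obtain
$\norm{x_0+x_1}\geq m_j^{3\kappa}n_j^{1/q}/12$. Together with \eqref{eq:minus},
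this gives
\[
 \norm{x_0-x_1}\leq36Cm_j^{-2\kappa}\norm{x_0+x_1}.
\]
The odd integer $j$ is arbitrary, so \eqref{eq:HI} holds and $X$ is HI.
\end{proof}

The same four inequalities also give a conclusion on the dual side.

\begin{theorem}[A subspace with HI dual]\label{thm:dual}
The space $X$ has a subspace $Z$ whose dual is HI. This dual is a subspace of
a quotient of the $p$-convex, $t$-concave lattice $F$.
\end{theorem}
\begin{proof}
Let $Z$ be the closed span of a flat sequence in $\spn\{v_s:s\text{ even}\}$.
Let $U_0,U_1$ be block subspaces of $Z^*$, and apply
Proposition~\ref{prop:signs} to the two rich pairs given by
Lemma~\ref{lem:rich}. Put $\xi_\tau=\gamma_\tau|_Z\in U_\tau$. We have $y|_Z=0$
and $x_0-x_1\in Z$. Thus \eqref{eq:plus} and \eqref{eq:minus} give
\[
 \norm{\xi_0+\xi_1}\leq6m_j^{-3\kappa}n_j^{1/p},\qquad
 \norm{\xi_0-\xi_1}\geq\frac{m_j^{-\kappa}n_j^{1/p}}{6C}.
\]
For large $j$, the vectors $\xi_0$ and $-\xi_1$ satisfy \eqref{eq:HI}. Finally,
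if $Z^\perp\subset Y$ is the annihilator of $Z$, then
$Z^*=Y/Z^\perp\subset F/Z^\perp$.
\end{proof}

\section{Structural and operator consequences}\label{sec:cons}

Following \cite[Chapter 17]{DJT}, a space has the \emph{Gordon--Lewis property}
if every $1$-summing operator from it to $\ell_2$ factors through an
$L_1$-space. It has Pisier's \emph{property $(\alpha)$} \cite{P} if, for some
$A$,
\[
 \mathbb E\Norm{\sum_{i,k}\theta_{ik}\varepsilon_i\varepsilon'_kx_{ik}}
 \leq A\,\mathbb E\Norm{\sum_{i,k}\varepsilon_i\varepsilon'_kx_{ik}}
\]
for all finite arrays $(x_{ik})$ and all $|\theta_{ik}|\leq1$. Here
$\varepsilon_i,\varepsilon'_k$ are independent random signs.

\begin{corollary}[Local unconditionality]\label{cor:GL}
For every $q>2$ there is a uniformly convex HI space of type $2$ and cotype
$q$ that has the Gordon--Lewis property and property $(\alpha)$.
\end{corollary}
\begin{proof}
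Take $X$ with $p$ conjugate to $q$. By \cite[Section 1.f]{LT}, the lattice $E$
has type $2$, while $F$ has type $p$ and cotype $2$. So the quotient $X$ of $E$
is uniformly convex and has type $2$. It has cotype $q$ because its dual $Y$
has type $p$.

The remaining assertions use standard facts from
\cite[Chapters 4, 11 and 17]{DJT}. A $1$-summing operator $Y\to\ell_2$ is
$2$-summing, so it has a $2$-summing extension to $F$. The extension is
$1$-summing because $F$ has cotype $2$. It then factors through an $L_1$-space
because $F$ is a lattice. Thus $Y$ has the Gordon--Lewis property, which passes
to duals. Lattices of finite cotype have property $(\alpha)$, and this property
passes to subspaces and to duals of spaces of nontrivial type
\cite[Section 7.5]{HNVW}.
\end{proof}

A family $(x_A)$ of unit vectors, indexed by the finite subsets of $\N$, is a
\emph{weakly null tree} if each sequence $(x_{A\cup\{n\}})_n$ is weakly null.
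A branch is obtained by repeatedly adjoining a larger integer to $A$. A space
has the \emph{unconditional tree property} (UTP) if every such tree has an
unconditional branch, with a constant independent of the tree. We use the
following result.

\begin{theorem}[Johnson--Zheng {\cite[Section 2]{JZ}}]\label{thm:JZ}
A separable reflexive space has the UTP if and only if it embeds into a space
with an unconditional basis. In that case its quotients and its dual also have
the UTP.
\end{theorem}

In particular, a separable reflexive space with the UTP contains an
unconditional basic sequence.

\begin{corollary}[Embeddings, quotients, and operators]\label{cor:structure}
The spaces constructed above have the following properties.
\begin{enumerate}
\item Neither of the separable uniformly convex lattices $E$ and $F$ embeds
into a space with an unconditional basis.
\item Every quotient of the subspace $Y\subset F$ is indecomposable. No quotient
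of $Y$ has an unconditional basis or is isomorphic to a Banach lattice.
\item Every operator from $X$ to an order continuous Banach lattice is strictly
singular.
\item Every operator from a Banach lattice to $X$, including the surjection
$Q$, is disjointly strictly singular: it is not bounded below on the span of
any infinite disjoint sequence of nonzero vectors.
\end{enumerate}
\end{corollary}
\begin{proof}
If $E$ or $F$ had such an embedding, Theorem~\ref{thm:JZ} would give $X$ the
UTP. This proves (a). For (b), the dual of a quotient of $Y$ is a subspace of
$X$, so it is HI. Part (c) follows from the theorem of Figiel, Johnson and
Tzafriri quoted in the introduction. Part (d) holds because disjoint sequences
are unconditional.
\end{proof}

\section{The exact range of exponents}\label{sec:range}

\begin{proposition}[Quotients of $2$-concave lattices]\label{prop:positive}
Let $E_0$ be a $2$-concave Banach lattice that is $p_0$-convex for some
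$p_0>1$. Then every quotient $X_0$ of $E_0$ contains an unconditional basic
sequence.
\end{proposition}
\begin{proof}
The space $Y_0=X_0^*$ is a subspace of $F_0=E_0^*$, which is $2$-convex and has
finite concavity. Renorm $F_0$ so that both constants are one
\cite[Proposition 1.d.8]{LT}. It is then reflexive and has modulus of
smoothness of power type $2$ \cite[Theorem 1.f.1]{LT}. Equivalently, for some
$A$,
\begin{equation}\label{eq:smooth}
 \norm{x+d}^2+\norm{x-d}^2\leq2\norm x^2+A\norm d^2\qquad(x,d\in F_0).
\end{equation}
The reflexive space $Y_0$ has a separable complemented subspace \cite{L}, and
the dual of that subspace embeds into $X_0$. We may therefore assume that
$Y_0$ is separable, and replace $F_0$ by the closed sublattice it generates.

Represent $F_0$ as a function space \cite[Theorem 1.b.14]{LT}. Its
$2$-concavification is an order continuous Banach function space, whose dual
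contains a strictly positive function. Using this function as a density, we
obtain an equivalent finite measure $\mu$ for which the inclusion
$T:F_0\to L_2(\mu)$ is bounded.

Suppose first that $T|_{Y_0}$ is not compact. Choose a normalized weakly null
sequence $(x_n)$ in $Y_0$ with $\inf\norm{Tx_n}>0$. After passing to a
subsequence, $(Tx_n)$ is equivalent to the unit vector basis of $\ell_2$. By
Mazur's selection argument we may also assume that
$\norm x\leq(1+2^{-n})\norm{x-\lambda x_{n+1}}$ for all
$x\in\spn\{x_1,\ldots,x_n\}$ and all scalars $\lambda$. Then \eqref{eq:smooth}
gives
\[
 \norm{x+\lambda x_{n+1}}^2\leq(1+2^{1-n})\norm x^2+A\lambda^2 .
\]
So $(x_n)$ has an upper $\ell_2$ estimate, and $T$ is an isomorphism on its
closed span $H$. If $R$ is the orthogonal projection onto $T(H)$, then
$(T|_H)^{-1}RT$ projects $Y_0$ onto $H$. Hence $X_0$ contains $\ell_2$.

Suppose next that $T|_{Y_0}$ is compact. Every weakly null sequence $(x_n)$ in
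$Y_0$ then tends to zero in measure. By order continuity,
$\norm{\,|x_n|\wedge|x|\,}\to0$ for each $x\in F_0$. Every weakly null tree in
$Y_0$ therefore has a branch $(x_i)_{i\geq1}$ with
$\norm{\,|x_i|\wedge|x_k|\,}\leq2^{-i-k-3}$ for $i\neq k$. Let $x_i'$ be the
restriction of $x_i$ to the set where $|x_i|>|x_k|$ for all $k\neq i$. The
$x_i'$ are disjoint, and
\[
 \sum_i\norm{x_i-x_i'}\leq\sum_i\sum_{k\neq i}\norm{\,|x_i|\wedge|x_k|\,}
 \leq\frac18 .
\]
Thus the branch is $2$-unconditional, and $Y_0$ has the UTP. By
Theorem~\ref{thm:JZ}, so does $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $p_0=p_1$, every lattice in the class is isomorphic to an $L_{p_0}$-space
\cite[Section 1.d]{LT}. A separable subspace of one of its quotients is a
quotient of a separable subspace of that $L_{p_0}$-space. The latter subspace
embeds into $L_{p_0}[0,1]$, which has an unconditional basis.
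Theorem~\ref{thm:JZ} gives the positive assertions in this case.
Proposition~\ref{prop:positive} gives the positive assertion in (a) when
$p_1\leq2$.

Now let $p_0<p_1$. If $p_1>2$, carry out the construction with $q=p_1$ and
$\max(2,p_0)<t/(t-1)<p_1$. Then $E$ belongs to the class. Its quotient $X$ is
the example for (a), and the subspace $Z$ of Theorem~\ref{thm:dual} is the
example for (b). If $p_1\leq2$, take $p=p_0<t<p_1$. Then $F$ belongs to the
class, and $Z^*$ is the example for (b), since its dual $Z$ is a subspace
of $X$.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}

By Theorem~\ref{thm:JZ}, the lattice in Theorem~\ref{thm:main} cannot be
atomic. Nor can it be rearrangement invariant on $[0,1]$, because the Haar
basis of a uniformly convex rearrangement invariant space is unconditional
\cite[Section 2.c]{LT}.

The construction needs a fixed gap $\kappa>0$ between its exponents. We do not
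know whether a single lattice that is $2$-convex, and $q$-concave for every
$q>2$, can have an HI quotient. We also do not know whether reflexivity can
replace $p_0$-convexity in Proposition~\ref{prop:positive}.

\begin{remark}[Scalars]
Sections~\ref{sec:lattice}--\ref{sec:main} apply without change to
complex-valued functions, with the bilinear pairing $\int fg$ and the same
weights. Theorems~\ref{thm:main} and~\ref{thm:dual} therefore hold over both
fields.
\end{remark}

\begin{remark}[External inputs]
The proof of Theorem~\ref{thm:main} uses only elementary facts about bases and
function spaces, together with the facts on convexity and concavity recalled
in Section~\ref{sec:lattice}. The Johnson--Zheng theorem enters only in
Sections~\ref{sec:cons} and~\ref{sec:range} and in the discussion above.
The manuscript \cite{Ma} prompted the question, but none of its results is
used.
\end{remark}

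\end{document}
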